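\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title[Stable subgroups are the convex cocompact subgroups]{A short proof that stability and convex cocompactness agree in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Durham and Taylor that a subgroup of a mapping class group is stable exactly when it is convex cocompact. One implication is a compactness argument with measured laminations. The other is a count of the vertices on a single path. Neither argument calls on subsurface projections, the distance formula, the geometry of product regions, or a contraction or acylindricity theorem.
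\end{abstract}

\maketitle

\section{Introduction}

Quasigeodesics in a hyperbolic group are coarsely determined by their endpoints. In a general finitely generated group this fails, but it may still hold when the endpoints are confined to a subgroup. Durham and Taylor \cite{DT} gave such subgroups a name.

\begin{definition}
A finitely generated subgroup $G$ of a finitely generated group $\Gamma$ is \emph{stable} if it is undistorted and, for each $L\ge 1$, there is a bound on the Hausdorff distance between any two $L$-quasigeodesics of $\Gamma$ that join the same two points of $G$.
\end{definition}

Throughout, $S$ is a connected, orientable surface of genus $g$ with $p$ punctures, where $3g-3+p\ge 2$, and $\Mod(S)$ is its mapping class group. The main result of \cite{DT} identifies the stable subgroups of $\Mod(S)$ with the convex cocompact subgroups of Farb and Mosher \cite{FMo}.

\begin{theorem}[Durham--Taylor]\label{main}
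Stability and convex cocompactness are equivalent for subgroups of $\Mod(S)$.
\end{theorem}

As pointed out in \cite{BBKL}, the restriction on $S$ is needed. When $3g-3+p=1$ the group $\Mod(S)$ is virtually free, and a Dehn twist generates a stable subgroup that is not convex cocompact.

The original proof that convex cocompactness implies stability combines the distance formula, a theorem of Duchin and Rafi \cite{DR}, and the contraction criterion of Masur and Minsky \cite{MM1}. Aougab, Durham and Taylor \cite{ADT} later obtained this implication by pulling stability back from Teichm\"uller space. It also follows from Bowditch's acylindricity theorem \cite{Bow} together with a general result of Abbott and Manning \cite{AM}, which builds on work of Sisto \cite{Si} (see also \cite{DMS}). Our argument has the same outline as this last one, but it needs no acylindricity theorem. Its place is taken by Lemma \ref{finite}, which we prove by the limiting argument that Kobayashi and Luo used to show that the curve graph is unbounded \cite{Ko,MM1}. Bestvina and Fujiwara made similar use of that argument in \cite[Proposition 11]{BF}.

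For the converse, Durham and Taylor use the distance formula to find a large subsurface projection, follow a hierarchy path into the associated product region, and construct there two quasigeodesics that are far apart. Abbott, Behrstock and Durham \cite{ABD} extended the theorem to hierarchically hyperbolic groups. Bestvina, Bromberg, Kent and Leininger \cite{BBKL} recovered the converse from a stronger theorem, proved by a closer analysis of the distance formula. We argue directly instead. A stable subgroup $G$ contains only finitely many elements fixing a given curve, and any path of length $O(|h|)$ from $1$ to $h\in G$ has at least $|h|/2$ vertices near $G$. For a hierarchy path, each curve on the main geodesic can account for only boundedly many of these vertices. So the main geodesic is long, which is what we want.

Like \cite{DT}, we take as given the hyperbolicity of the curve graph, the description of convex cocompactness in terms of that graph, and the existence of hierarchy paths. Of these paths we need only a bound on their total length and the fact that they follow a geodesic of the curve graph. The three results are stated in Section \ref{background}, and everything else we quote is textbook material.

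\section{Background}\label{background}

Our general references are \cite{BH} for coarse geometry, \cite{FM} for mapping class groups, and \cite{CB,PH} for laminations.

\subsection{Coarse geometry}\label{coarse}
We fix a finite generating set for each finitely generated group $\Gamma$ and work in its Cayley graph, with the metric $d(x,y)=|x^{-1}y|$. For $G\le\Gamma$, let $N_R(G)$ be the set of elements within distance $R$ of $G$. An \emph{$L$-quasigeodesic} is a map $\gamma$, defined on an interval of $\mathbb R$ or $\mathbb Z$, with
\[
|s-t|/L-L\le d(\gamma(s),\gamma(t))\le L|s-t|+L .
\]
By sampling at unit intervals and joining nearby vertices by geodesics, we can replace an $L$-quasigeodesic between two vertices by an edge path $\gamma(0),\dots,\gamma(N)$ with the same endpoints such that
\begin{equation}\label{tame}
|i-j|\le L'\,d(\gamma(i),\gamma(j))+L' .
\end{equation}
Both $L'$ and the Hausdorff distance between the two paths are bounded in terms of $L$. It is therefore enough to verify stability for edge paths satisfying \eqref{tame}.

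\subsection{Hyperbolic geometry}\label{hyp}
In a $\delta$-hyperbolic graph, two $L$-quasigeodesics with common endpoints are at Hausdorff distance bounded in terms of $L$ and $\delta$. This is the Morse lemma. In a hyperbolic group, infinite cyclic subgroups are undistorted and there is no subgroup isomorphic to $\mathbb Z^2$ \cite[III.$\Gamma$.3.10]{BH}. We also need a standard property of nearest points.

\begin{lemma}\label{nearest}
Let $Y$ be a $\kappa$-quasiconvex set of vertices in a $\delta$-hyperbolic graph, and put $D=2(\kappa+4\delta+1)$. Let $y,y'\in Y$ be nearest points to the vertices $x,x'$. If $d(y,y')>D$, then every geodesic $[x,x']$ has a vertex within $D$ of $y$ and a vertex within $D$ of $y'$.
\end{lemma}

\begin{proof}
Let $m\in[y,y']$ be at distance $D/2$ from $y$. If $m$ were within $2\delta$ of some $w\in[x,y]$, then $d(w,y)=d(w,Y)\le\kappa+2\delta$, and so $d(m,y)<D/2$. In the same way, $m$ is not within $2\delta$ of $[x',y']$. Since quadrilaterals are $2\delta$-thin, $m$ is within $2\delta$ of $[x,x']$. The case of $y'$ is symmetric.
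\end{proof}

\subsection{Curves, laminations, and hierarchy paths}\label{curves}
A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves on $S$. The \emph{curve graph} $\C(S)$ has the curves as vertices, with edges joining disjoint curves. We write $d_S$ for its metric and fix a base curve $o$.

\begin{theorem}[\cite{MM1}]
The graph $\C(S)$ is connected and hyperbolic.
\end{theorem}

Curves at distance at least $3$ fill $S$, and a filling pair has finite stabilizer in $\Mod(S)$. The Dehn twist $T_\alpha$ commutes with every mapping class that fixes $\alpha$, and the twists about two distinct disjoint curves generate $\mathbb Z^2$. The group $\Mod(S)$ is finitely generated and virtually torsion-free.

Fix a complete hyperbolic metric of finite area on $S$, and let $\ell$ denote length. Only finitely many curves are shorter than any given bound. The compactly supported measured laminations of length $1$ form a compact space, and the intersection number $i(\cdot,\cdot)$ is continuous and homogeneous in each variable.

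Each minimal component of a measured lamination $\lambda\ne0$ either is a curve or fills a subsurface. Let $\partial\lambda$ be the multicurve made up of the closed leaves of $\lambda$ and the nonperipheral boundary curves of these subsurfaces. It is empty exactly when $\lambda$ is minimal and fills $S$. If $i(\lambda,\lambda')=0$, then a minimal component of $\lambda$ and one of $\lambda'$ either coincide or occupy disjoint subsurfaces. Thus
\begin{equation}\label{boundary}
i(\lambda,\lambda')=0\ \text{ and }\ \partial\lambda\neq\emptyset
\quad\Longrightarrow\quad
\partial\lambda'\ne\emptyset\ \text{ and }\ i(\partial\lambda,\partial\lambda')=0 .
\end{equation}

Finally, here are the hierarchy paths of Masur and Minsky, described in the Cayley graph.

\begin{theorem}[\cite{MM2}]\label{paths}
There are a finite set of curves $A$ and an integer $C\ge1$ with the following property. For every $f\in\Mod(S)$ there are an edge path $P$ from $1$ to $f$ of length at most $C|f|$ and a set $V$ of at most $C\,d_S(o,fo)+C$ curves, such that $xA\cap V\neq\emptyset$ for every vertex $x$ of $P$.
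\end{theorem}

The translation from the language of \cite{MM2} is as follows. Take a complete clean marking $\mu$ with $o$ in its base, and assume $f\neq1$. Resolving a hierarchy from $\mu$ to $f\mu$ gives markings $\mu=\mu_0,\dots,\mu_N=f\mu$. Consecutive ones are uniformly close in the marking graph, and $N=O(|f|)$ \cite[Theorem 4.6, Proposition 5.4, Lemma 5.5, Theorem 6.10]{MM2}. By the definition of a slice, the base of each $\mu_j$ contains a simplex of the main geodesic, which has length at most $d_S(o,fo)+2$. Let $V$ be the set of curves in these simplices. The marking graph is connected and locally finite, and $\Mod(S)$ acts on it properly and cocompactly. So we may choose elements $1=x_0,\dots,x_N=f$ with $x_j\mu$ uniformly close to $\mu_j$, and join consecutive ones by geodesics to form $P$. For $A$ take the base curves of all markings in a large enough ball about $\mu$.

\subsection{Convex cocompactness in $\Mod(S)$}
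Farb and Mosher \cite{FMo} call a subgroup of $\Mod(S)$ \emph{convex cocompact} if it has a quasiconvex orbit in Teichm\"uller space. As in \cite{DT}, we work with an equivalent condition.

\begin{theorem}[Kent--Leininger \cite{KL}, Hamenst\"adt \cite{H}]\label{cc}
A subgroup $G\le\Mod(S)$ is convex cocompact exactly when it is finitely generated and the map $h\mapsto ho$ embeds $G$ quasi-isometrically in $\C(S)$.
\end{theorem}

\section{Stability}

This section concerns an arbitrary finitely generated group $\Gamma$. Stability is a statement about quasigeodesics, but it also constrains every path of linear length. A result of this kind is the middle recurrence of \cite{DMS,ADT}, and the idea of turning a path into a quasigeodesic by shortcuts appears in \cite{ACGH,Tr}. We choose all of the shortcuts at once by minimizing a weight, and this shows that a definite amount of the path survives.

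\begin{lemma}\label{half}
Let $G\le\Gamma$ be stable. For each integer $C\ge1$ there is an $R$ such that every edge path $P$ of length at most $C|h|$ from $1$ to an element $h\in G$ has at least $|h|/2$ distinct vertices in $N_R(G)$.
\end{lemma}

\begin{proof}
Give the edges of $P$ weight $1$ and all other edges of the Cayley graph weight $2C$. Let $\gamma$ be an edge path from $1$ to $h$ of least total weight. Its subpaths also minimize weight, so a subpath from $x$ to $y$ has length at most $2C\,d(x,y)$. Hence $\gamma$ is an embedded $2C$-quasigeodesic. As $G$ is undistorted, $1$ and $h$ are also joined by a uniform quasigeodesic lying in $G$. Stability now places the vertices of $\gamma$ in $N_R(G)$, with $R$ independent of $h$ and $P$.

The weight of $\gamma$ is at most that of $P$, which is at most $C|h|$. So at most $|h|/2$ edges of $\gamma$ lie outside $P$. Since $\gamma$ has at least $|h|$ edges, at least $|h|/2$ of them lie on $P$, and their initial vertices are distinct.
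\end{proof}

The next two lemmas are known; see \cite{DT} and \cite[Lemma 6.2]{MM1} for the first, and \cite{AMST} for stronger forms of the second. We include the proofs, which are brief.

\begin{lemma}\label{hyperbolic}
A stable subgroup $G\le\Gamma$ is a hyperbolic group.
\end{lemma}

\begin{proof}
Because $G$ is undistorted and stable, $3$-quasigeodesics with common endpoints in the Cayley graph of $G$ itself are uniformly close. Consider a geodesic triangle in this graph with vertices $x,y,z$, and let $w$ be a point of $[x,y]$ nearest to $z$. The paths $[z,w]\cup[w,x]$ and $[z,w]\cup[w,y]$ are $3$-quasigeodesics, so they are uniformly close to $[z,x]$ and $[z,y]$ respectively. Thus the triangle is uniformly thin.
\end{proof}

\begin{lemma}\label{power}
Let $G\le\Gamma$ be stable and let $h\in G$ have infinite order. If $f\in\Gamma$ commutes with $h$, then $f^m\in G$ for some $m\ne0$.
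\end{lemma}

\begin{proof}
By Lemma \ref{hyperbolic}, $\langle h\rangle$ is undistorted in $G$, and hence in $\Gamma$. Choose an integer $C$ with $2n|h|\le C|h^n|$ for all $n\geq 1$, and let $R$ be given by Lemma \ref{half}.

Suppose $k$ commutes with $h$. Join the points
\[
1,\ k,\ kh,\ kh^2,\ \dots,\ kh^n=h^nk,\ h^n
\]
in order by geodesics. For large $n$ this path has length $2|k|+n|h|\le C|h^n|$, and its first and last segments together have fewer than $|h^n|/2$ vertices. By Lemma \ref{half}, one of the other segments meets $N_R(G)$. So some $kh^j=h^jk$ is within $R+|h|$ of $G$, and therefore so is $k$.

This applies to every power $k$ of $f$, so these powers lie in finitely many cosets $Gb$. If $f^s$ and $f^t$ lie in the same coset and $s\neq t$, then $f^{s-t}\in G$.
\end{proof}

\section{Convex cocompact subgroups are stable}

We will show that a path in $\Mod(S)$ that stays far from a convex cocompact subgroup makes very slow progress along it. The source of this is the following lemma, which says that for almost all $f$ the gap between $fu$ and $fv$ is of almost no use in travelling from $a$ to $b$.

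\begin{lemma}\label{finite}
Given curves $a,b,u,v$, all but finitely many $f\in\Mod(S)$ satisfy
\[
d_S(a,b)\le d_S(a,fu)+d_S(fv,b)+2 .
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails for distinct elements $f_1,f_2,\dots$. By the triangle inequality $d_S(u,v)\ge3$, so $u$ and $v$ fill. Each pair of curves therefore occurs only finitely often as $(f_nu,f_nv)$, and so $\ell(f_nu)\,\ell(f_nv)\to\infty$.

Pass to a subsequence on which $r=d_S(a,f_nu)$ and $s=d_S(f_nv,b)$ are constant. List the vertices of a geodesic from $a$ to $f_nu$, followed by those of a geodesic from $f_nv$ to $b$:
\[
a=c_n^0,\ \dots,\ c_n^r=f_nu,\qquad f_nv=c_n^{r+1},\ \dots,\ c_n^{r+s+1}=b .
\]
After passing to a further subsequence, each $c^j_n/\ell(c_n^j)$ converges to a measured lamination $\lambda_j$ of length $1$. For $j\ne r$ the curves $c_n^j$ and $c_n^{j+1}$ are disjoint, so $i(\lambda_j,\lambda_{j+1})=0$. For $j=r$ we also have
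\[
i(\lambda_r,\lambda_{r+1})=\lim_{n\to\infty}\frac{i(u,v)}{\ell(f_nu)\,\ell(f_nv)}=0 .
\]
Now $\partial\lambda_0=a$ and $\partial\lambda_{r+s+1}=b$. By \eqref{boundary}, every $\partial\lambda_j$ is nonempty and consecutive ones do not cross. Choosing a curve from each gives $d_S(a,b)\le r+s+1$, a contradiction.
\end{proof}

For the rest of the section, $G\le\Mod(S)$ is convex cocompact. By Theorem \ref{cc} there is a $K\ge1$ such that, in the word metric of $\Mod(S)$,
\begin{equation}\label{K}
d_S(o,xo)\le K|x|\quad(x\in\Mod(S)),\qquad |h|\le K\,d_S(o,ho)+K\quad(h\in G).
\end{equation}
Moving each of $x,y$ to a nearby point of $G$, we deduce that
\begin{equation}\label{nbhd}
d(x,y)\le K\,d_S(xo,yo)+K+2r(K^2+1)\qquad\text{for all }x,y\in N_r(G).
\end{equation}
The orbit $Go$ is quasiconvex by the Morse lemma; let $D$ be its constant from Lemma \ref{nearest}. For each $x\in\Mod(S)$, choose $\pi(x)\in G$ so that $\pi(x)o$ is a point of $Go$ nearest to $xo$. If $x\in N_r(G)$, then $d_S(xo,\pi(x)o)\le Kr$. So by \eqref{nbhd}, $d(x,\pi(x))\le\rho(r)$ for a function $\rho$ that does not depend on $x$.

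\begin{proposition}\label{slow}
There is an integer $B\ge1$ with the following property. For each $M$ there is an $R$ such that $d(\pi(x),\pi(x'))\le B$ whenever $d(x,x')\le M$ and $x\notin N_R(G)$.
\end{proposition}

\begin{proof}
Take $B\ge K(2D+2)+K$. Given $M$, choose a geodesic $[o,fo]$ for each $f$ with $|f|\le M$, and let $U$ be the finite set of all their vertices.

Suppose $d(x,x')\le M$ and $d(\pi(x),\pi(x'))>B$. Put
\[
f=x^{-1}x',\qquad y=\pi(x)^{-1}x,\qquad h=\pi(x)^{-1}\pi(x').
\]
Then $o$ and $ho$ are points of $Go$ nearest to the two ends of the geodesic $y[o,fo]$, and $d_S(o,ho)>2D+2$ by \eqref{K}. Lemma \ref{nearest} gives $u,v\in U$ with $d_S(o,yu)\le D$ and $d_S(yv,ho)\le D$. This has two consequences. First, $d_S(o,ho)\le 2D+\diam(U)$, so by \eqref{K} the element $h$ lies in a finite set determined by $M$. Second, $y$ is one of the finitely many exceptions in Lemma \ref{finite} for the curves $o,ho,u,v$. Altogether, $y$ lies in a finite set determined by $M$. Since $d(x,G)\le|y|$, we may take $R$ to be a bound for the word length on this set.
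\end{proof}

\begin{theorem}\label{forward}
Every convex cocompact subgroup $G\le\Mod(S)$ is stable.
\end{theorem}

\begin{proof}
The orbit map to $\C(S)$ is Lipschitz on $\Mod(S)$ and is a quasi-isometric embedding on $G$, so $G$ is undistorted. Let $\gamma$ be an edge path with endpoints in $G$ that satisfies $|i-j|\le L\,d(\gamma(i),\gamma(j))+L$ for an integer $L\geq 1$. Apply Proposition \ref{slow} with $M=2LB$ to obtain $R$.

Let $\gamma(i),\dots,\gamma(j)$ be a maximal run of vertices outside $N_R(G)$. Its ends lie in $N_{R+1}(G)$. Cutting the run into at most $(j-i)/M+1$ pieces of length at most $M$, and applying $\pi$ to their endpoints, we find that
\[
\frac{j-i}{L}-1\le d(\gamma(i),\gamma(j))\le 2\rho(R+1)+B\Big(\frac{j-i}{M}+1\Big)=2\rho(R+1)+B+\frac{j-i}{2L}.
\]
This bounds $j-i$ in terms of $L$. Hence the vertices of $\gamma$ lie in $N_r(G)$ for some $r=r(L)$.

By \eqref{K} and \eqref{nbhd}, the map $x\mapsto xo$ is a quasi-isometric embedding on $N_r(G)$. So two such paths with the same endpoints map to quasigeodesics of $\C(S)$ whose constants depend only on $L$ and $G$. These are uniformly close by the Morse lemma, and then so are the two paths, by \eqref{nbhd}. In view of Subsection \ref{coarse}, $G$ is stable.
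\end{proof}

\section{Stable subgroups are convex cocompact}

It remains to carry out the count described in the introduction. We first check that curve stabilizers are small.

\begin{lemma}\label{stabilizer}
If $G\le\Mod(S)$ is stable, then the stabilizer $G_\alpha$ of each curve $\alpha$ is finite.
\end{lemma}

\begin{proof}
Otherwise $G_\alpha$ contains an element of infinite order, because $\Mod(S)$ is virtually torsion-free. This element commutes with $T_\alpha$, so $T_\alpha^m\in G$ for some $m\neq0$ by Lemma \ref{power}. Since $3g-3+p\ge2$, there is a curve $\beta\ne\alpha$ disjoint from $\alpha$. The twist $T_\beta$ commutes with $T_\alpha^m$, so Lemma \ref{power} also gives $T_\beta^n\in G$ for some $n\neq 0$. Then $G$ contains $\mathbb Z^2$, contrary to Lemma \ref{hyperbolic}.
\end{proof}

Together with Theorem \ref{forward}, the next result establishes Theorem \ref{main}.

\begin{theorem}\label{converse}
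Every stable subgroup $G\le\Mod(S)$ is convex cocompact.
\end{theorem}

\begin{proof}
Take $A$ and $C$ from Theorem \ref{paths}, and take $R$ from Lemma \ref{half} for this $C$. Let $F$ be the ball of radius $R$ about $1$ in $\Mod(S)$, so that $N_R(G)=GF$. By Lemma \ref{stabilizer}, the number
\[
E=\sum_{b\in F}\ \sum_{a\in A}\#G_{ba}
\]
is finite.

For any curve $\alpha$, at most $E$ elements $x\in N_R(G)$ satisfy $\alpha\in xA$. Indeed, such an $x$ has the form $kb$ with $k\in G$ and $b\in F$, where $k(ba)=\alpha$ for some $a\in A$. Once $b$ and $a$ are fixed, the possible $k$ lie in a single coset of $G_{ba}$.

Now let $h\in G$, and let $P$ and $V$ be the path and the set of curves that Theorem \ref{paths} provides for $h$. By Lemma \ref{half}, at least $|h|/2$ distinct vertices $x$ of $P$ lie in $N_R(G)$. For each of them, $xA$ contains a curve of $V$. Therefore
\[
\frac{|h|}{2}\le E\cdot\#V\le EC\,\big(d_S(o,ho)+1\big).
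\]
Since $G$ is undistorted and the orbit map is Lipschitz, $h\mapsto ho$ embeds $G$ quasi-isometrically in $\C(S)$. By Theorem \ref{cc}, $G$ is convex cocompact.
\end{proof}

\end{document}
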